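\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\slp}{\operatorname{sl}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Slope}{\mathrm{Slope}}

\title{The Slope Problem in the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the slope problem for fixed point free holomorphic self-maps of the unit ball of $\C^d$, $d\ge2$, with no regularity assumptions. The possible slopes fill a planar region, and we determine which of its subsets arise from an orbit. These are the single non-tangential slopes for hyperbolic functions, the closed arcs of tangential slopes for parabolic functions of positive hyperbolic step, and all continua for those of zero hyperbolic step. Thus the theorem of Wolff and Valiron holds in every dimension, while a positive step no longer forces a definite slope. We also prove that Valiron's renormalization converges for every hyperbolic function and that special orbits always exist, which answers a question of Bracci, Gentili and Poggi-Corradini.
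\end{abstract}
\maketitle

\section{Introduction}
A basic question in holomorphic iteration is how the orbits of a self-map without fixed points reach the boundary. In the unit ball $\B^d\subset\C^d$, their destination is given by the following form of the Denjoy-Wolff Theorem:

\begin{theorem}[Herv\'e, MacCluer]\label{thm:DW}
\cite{Herve,MacCluer}
If $g\colon\B^d\to\B^d$ is holomorphic and has no fixed point, then its iterates converge locally uniformly to a point $\tau\in\partial\B^d$.
\end{theorem}

The Slope Problem asks for the directions in which the orbits arrive at this Denjoy-Wolff point. We may take $\tau=(1,0)$. The Cayley transform
$$(\zeta_1,\zeta')\mapsto(z,w)=\left(i\,\frac{1+\zeta_1}{1-\zeta_1},\frac{\zeta'}{1-\zeta_1}\right)$$
conjugates $g$ to a self-map $f=(f_1,f_2)$ of the Siegel half-space
$$\H^d=\{p=(z,w)\in\C\times\C^{d-1}:\rho(p)>0\},\qquad \rho(p)=\Im z-|w|^2,$$
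with Denjoy-Wolff point $\infty$. We keep this normalization throughout, and write $\H=\H^1$. By Julia's Lemma and the Julia-Wolff-Carath\'eodory Theorem (see \cite[Section 8.5]{Rudin} and \cite{MacCluer}), there is $\lambda\ge1$ such that
\begin{equation}\label{eq:Julia}
\rho\circ f\ge\lambda\rho,\qquad \angle\lim_{z\to\infty}\frac{f_1(z,0)}{z}=\lambda.
\end{equation}
The function $f$ is hyperbolic if $\lambda>1$ and parabolic if $\lambda=1$.

Up to the dilations $\delta_t(z,w)=(tz,\sqrt t\,w)$ and unitary rotations of $w$, a point of $\overline{\H^d}\setminus\{0\}$ is determined by its \emph{slope}
$$\slp(z,w)=\left(\arg z,\frac{|w|^2}{|z|}\right)\in\Delta=\{(\theta,r):0\le\theta\le\pi,\ 0\le r\le\sin\theta\}.$$
In the ball, the two coordinates are $\pi/2-\arg(1-\zeta_1)+o(1)$ and $|\zeta'|^2/|1-\zeta_1^2|$. Rotations are factored out because even a hyperbolic automorphism may rotate $w$. We call the points of the arc $\Gamma=\{(\theta,\sin\theta):0\le\theta\le\pi\}$ \emph{tangential}. Since $\rho/|z|=\sin\theta-r$, a sequence tending to $\infty$ stays in a Kor\'anyi region exactly when its slopes stay away from $\Gamma$.

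\begin{definition}
The set of slopes $\Slope[f,p]\subset\Delta$ is the set of limit points of the sequence $\slp(f^n(p))$.
\end{definition}

Let $k$ be the Kobayashi distance. The orbit of $p$ has zero step if $k(f^n(p),f^{n+1}(p))\to0$. A parabolic function is of \emph{zero hyperbolic step} if all its orbits have zero step, and of \emph{positive hyperbolic step} if none has. For $d\ge2$ some parabolic functions belong to neither class, as Arosio, Bracci and Gaussier showed in \cite{ABG}.

For $d=1$ a slope is just an angle, and the answer is known. Hyperbolic functions have a definite slope in $(0,\pi)$, by Wolff \cite{Wolff} and Valiron \cite{Valiron}. Parabolic functions of positive hyperbolic step have a definite slope equal to $0$ or $\pi$, by Pommerenke \cite{Pommerenke}. For zero hyperbolic step, Contreras, Cruz-Zamorano and Rodr\'iguez-Piazza \cite{CCR} proved that the sets of slopes are precisely the closed subintervals of $[0,\pi]$, building on results for semigroups \cite{Betsakos,CDG,Kelgiannis}. See \cite{CCR2,CZ} for later work.

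Much less is known for $d\ge2$. Bracci and Poggi-Corradini \cite{BP} proved that hyperbolic orbits stay in Kor\'anyi regions. Together with Gentili \cite{BGP}, they showed that $\arg z_n$ converges along a hyperbolic orbit $(z_n,w_n)$ which is \emph{special}, meaning that $|w_n|^2/\Im z_n\to0$. They proved that Valiron's renormalized iterates converge if there is a special orbit and $f_1/z$ has a limit in Kor\'anyi regions, and they asked whether special orbits always exist \cite[Section 4]{BGP}. Valiron's functional equation was later solved in increasing generality in \cite{Jury,AB,Arosio}, in the last two papers by an abstract construction. To our knowledge, the convergence of the slopes and of the renormalized iterates remained open in general. In the parabolic case, Ostapyuk \cite{Ostapyuk} showed that special orbits with non-tangential first coordinate have zero step.

Our main result gives the complete list of sets of slopes:

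\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $K\subset\Delta$ be non-empty. Then $K$ is the set of slopes of an orbit of
\begin{enumerate}[\hspace{0.5cm}\normalfont(a)]
\item a hyperbolic function if and only if $K$ is a single point of $\Delta\setminus\Gamma$;
\item a parabolic function of positive hyperbolic step if and only if $K$ is a closed subarc of $\Gamma$, possibly a point;
\item a parabolic function if and only if $K$ is compact and connected. In that case the function can be chosen of zero hyperbolic step.
\end{enumerate}
In {\normalfont(b)} and {\normalfont(c)}, the function can be chosen in a continuous semigroup and with $\Slope[f,p]=K$ for every $p\in\H^d$.
\end{theorem}

Part (a) is proved in Section \ref{sec:hyp}. There we also remove both hypotheses of \cite{BGP}, show that special orbits always exist (Theorem \ref{thm:Valiron}), and extend the convergence to strongly pseudoconvex domains (Theorem \ref{thm:spc}). Section \ref{sec:par} gives the necessity in (b) and (c). The examples are built in Sections \ref{sec:zero} and \ref{sec:pos}. Part (b) is the sharpest departure from one variable: a function of positive hyperbolic step may have orbits along which $\arg z_n$ accumulates on the whole of $[0,\pi]$.

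\section{Hyperbolic functions}\label{sec:hyp}
For $p=(z,w)$ and $q=(z',w')$, put
$$\rho(p,q)=\frac{z-\overline{z'}}{2i}-\langle w,w'\rangle,$$
so that $\rho(p,p)=\rho(p)$. With the normalization $k((it,0),(i,0))=|\log t|$, we have
\begin{equation}\label{eq:k}
\cosh^2\frac{k(p,q)}2=\frac{|\rho(p,q)|^2}{\rho(p)\rho(q)},\qquad 2\Re\rho(p,q)=\rho(p)+\rho(q)+|w-w'|^2.
\end{equation}
These identities, and the Schwarz-Pick Lemma for the first coordinate, give
\begin{equation}\label{eq:Harnack}
\left|\log\frac{\rho(p)}{\rho(q)}\right|\le k(p,q),\qquad \left|\log\frac{|z|}{|z'|}\right|\le k(p,q).
\end{equation}
The letter $C$ stands for constants which may change from line to line.

The next lemma recovers the slope of an orbit from limits of distances. Its first step is the confinement result of \cite{BP}, and a polarization argument also appears in \cite{BGP}. What is new is the use of distant future points of the orbit as a substitute for $\infty$.

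\begin{lemma}\label{lem:key}
Let $f$ be a holomorphic self-map of a domain $D$, and let $\Phi$ be a holomorphic map from an open subset of $D$ into some $\H^{d'}$. Suppose that $p_n=(z_n(p),w_n(p))=\Phi(f^n(p))$ is defined on each compact subset of $D$ for large $n$, and that:
\begin{enumerate}[\hspace{0.5cm}\normalfont(i)]
\item $k(p_n,q_n)$ is locally uniformly bounded for large $n$, and converges pointwise to a function $k_\infty(p,q)$;
\item for each $p$ there are $C,c>0$ with $\rho(p_n)\le Ce^{-cm}\rho(p_{n+m})$ for all large $n$ and all $m\ge0$.
\end{enumerate}
Then the limits
$$\lim_{n\to\infty}\frac{\rho(q_n)}{\rho(p_n)}\in(0,+\infty),\qquad\lim_{n\to\infty}\frac{z_n(p)}{\rho(p_n)}\in\H$$
exist for all $p,q\in D$, and they depend only on $f$ and $k_\infty$.
\end{lemma}
\begin{proof}
Fix $p$ and write $\rho_n=\rho(p_n)$, $z_n=z_n(p)$, $w_n=w_n(p)$. Below, $n$ is large.

\textit{Step 1.} $\rho_n\le|z_n|\le C\rho_n$.

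The first inequality is trivial. By (i), (ii) and \eqref{eq:k}, $|\rho(p_{n+1},p_n)|\le C\rho_{n+1}$, and hence $|w_{n+1}-w_n|\le C\rho_{n+1}^{1/2}$. Summing and using (ii), we get $|w_n|\le C\rho_n^{1/2}$. Therefore $|z_{n+1}-\overline{z_n}|\le C\rho_{n+1}$, so $|z_{n+1}|\le|z_n|+C\rho_{n+1}$. A second summation gives the claim.

The same holds for any other point $q$, and $\rho(q_n)\le C\rho_n$ by \eqref{eq:Harnack}. Thus
\begin{equation}\label{eq:future}
\frac{\rho(p_{n+m},q_n)}{\rho_{n+m}}=\frac{z_{n+m}}{2i\rho_{n+m}}+O(e^{-cm/2}),
\end{equation}
uniformly in $n$, and the main term has modulus at least $1/2$.

\textit{Step 2.} The first limit exists.

By \eqref{eq:k} and \eqref{eq:future}, for large $m$,
$$\frac{\rho(q_n)}{\rho_n}=\frac{\cosh^2(k(p_{n+m},p_n)/2)}{\cosh^2(k(p_{n+m},q_n)/2)}\left(1+O(e^{-cm/2})\right).$$
For fixed $m$ the quotient on the right converges as $n\to\infty$. The left side is bounded away from $0$ and $\infty$, and the ratio of its upper and lower limits is $1+O(e^{-cm/2})$ for every large $m$. So it converges, and its limit is
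$$\lim_{m\to\infty}\frac{\cosh^2(k_\infty(f^m(p),p)/2)}{\cosh^2(k_\infty(f^m(p),q)/2)}.$$

\textit{Step 3.} The second limit exists.

The functions $R_n(q,q')=\rho(q_n,q'_n)/\rho_n$ are holomorphic in $q$ and antiholomorphic in $q'$. They are locally uniformly bounded by (i), \eqref{eq:k} and \eqref{eq:Harnack}, and they converge on the diagonal by Step 2. A function of this kind is determined by its values on the diagonal. By Montel's Theorem, $R_n$ therefore converges on $D\times D$ to a function $R$ which depends only on $p$, $f$ and $k_\infty$. Now \eqref{eq:future} with $q=p$ shows that every limit point of $z_n/(2i\rho_n)$ lies within $O(e^{-cm/2})$ of
$$\frac{R(f^m(p),p)}{R(f^m(p),f^m(p))}.$$
Letting $m\to\infty$ gives the convergence. The limit lies in $\H$ because $\Im z_n\ge\rho_n$.
\end{proof}

To identify these limits we use the canonical model of Arosio and Bracci \cite{AB}, as extended by Arosio to non-univalent functions. Here $\H^0$ is a point.

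\begin{theorem}\label{thm:model}
\cite{Arosio}
For every holomorphic $f\colon\H^d\to\H^d$ there are $0\le d'\le d$, a holomorphic map $\ell\colon\H^d\to\H^{d'}$ and an automorphism $\psi$ of $\H^{d'}$ such that
$$\ell\circ f=\psi\circ\ell,\qquad\bigcup_{n\ge0}\psi^{-n}(\ell(\H^d))=\H^{d'},\qquad k(f^n(p),f^n(q))\to k(\ell(p),\ell(q)).$$
If $f$ is hyperbolic, then $d'\ge1$ and one may take $\psi(z,w)=(\lambda z,\sqrt\lambda\,Uw)$ with $U$ unitary.
\end{theorem}

\begin{theorem}\label{thm:Valiron}
Let $f\colon\H^d\to\H^d$ be hyperbolic, let $\ell=(\ell_1,\ell_2)$ be as above, and write $f^n=(z_n,w_n)$.
\begin{enumerate}[\hspace{0.5cm}\normalfont(a)]
\item $\Slope[f,p]=\{\slp(\ell(p))\}\subset\Delta\setminus\Gamma$ for every $p$. In particular, $\lim_n\arg z_n$ is a pluriharmonic function of the initial point.
\item For every $p$, the functions $z_n/|z_n(p)|$ converge locally uniformly to a holomorphic function $\sigma\colon\H^d\to\H$ with $\sigma\circ f=\lambda\sigma$.
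\item For every $\theta\in(0,\pi)$ there is $p$ with $\Slope[f,p]=\{(\theta,0)\}$. In particular, $f$ has special orbits.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:key} applies with $\Phi$ the identity, by the Schwarz-Pick Lemma and \eqref{eq:Julia}. It also applies with $\Phi=\ell$, with the same $k_\infty$, and then both quotients in the lemma are independent of $n$. Hence
$$\frac{\rho(f^n(q))}{\rho(f^n(p))}\to\frac{\rho(\ell(q))}{\rho(\ell(p))},\qquad\frac{z_n(p)}{\rho(f^n(p))}\to\frac{\ell_1(p)}{\rho(\ell(p))}.$$
The slope of a point is $(\arg\omega,(\Im\omega-1)/|\omega|)$, where $\omega=z/\rho$, so (a) follows. The two limits also give $z_n(q)/|z_n(p)|\to\ell_1(q)/|\ell_1(p)|$, locally uniformly by \eqref{eq:Harnack} and Vitali's Theorem. This is (b). For (c), choose $n$ and $p$ with $\ell(p)=\psi^n(e^{i\theta},0)=(\lambda^ne^{i\theta},0)$.
\end{proof}

By (a), one may equally normalize by $\Im z_n(p)$ in (b), as is done in \cite{BGP}. Every point of $\Delta\setminus\Gamma$ is the slope of an orbit of $\delta_2$, so Theorem \ref{thm:main}(a) is proved.

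Now let $D\subset\C^d$ be a bounded strongly pseudoconvex domain with smooth boundary, and let $\tau\in\partial D$. After an affine map and a quadratic shear $(z,w)\mapsto(z-Q(w),w)$, we have $\tau=0$, the inner normal is $\{(it,0):t>0\}$, and $D$ is given near $0$ by $\Im z>|w|^2+o(|z|+|w|^2)$. We call these normal coordinates. We need two known facts. By Balogh and Bonk \cite{BB}, $(D,k_D)$ is Gromov hyperbolic with Gromov boundary $\partial D$, and $k_D((it,0),(it',0))=|\log(t/t')|+O(1)$ for small $t,t'$. By Seshadri and Verma \cite{SV}, the Kobayashi distance of $\delta_{1/t}(D)$ tends to $k$ uniformly on compact subsets of $\H^d\times\H^d$ as $t\to0$.

\begin{theorem}\label{thm:spc}
Let $D$ be as above, and let $f\colon D\to D$ be holomorphic with $c=\lim_nk_D(p,f^n(p))/n>0$. Then the orbits converge to a point $\tau\in\partial D$. Write $f^n=(z_n,w_n)$ in normal coordinates at $\tau$. For every $p\in D$, the sequence $\slp(f^n(p))$ converges to a point of $\Delta\setminus\Gamma$, and $z_n/|z_n(p)|$ converges locally uniformly on $D$.
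\end{theorem}
\begin{proof}
The number $c$ does not depend on $p$, so subadditivity gives
$$cm\le k_D(f^n(p),f^{n+m}(p))\le m\,k_D(p,f(p)).$$
The orbit is thus a quasi-geodesic. By the Morse Lemma it converges to some $\tau\in\partial D$, and $k_D(f^n(p),(it_n,0))\le C$ for some $t_n\to0$. The sequence $\log t_n$ has bounded increments, and $|\log(t_n/t_{n+m})|\ge cm-C$. Once $cm-C$ exceeds the bound on the increments, $\log(t_n/t_{n+m})$ cannot change sign as $m$ grows. Since it tends to $+\infty$, we get $t_{n+m}\le Ce^{-cm}t_n$.

Kobayashi balls are connected. By the convergence of distances, for small $t$ the ball of $\delta_{1/t}(D)$ with centre $(i,0)$ and radius $R$ misses the sphere of $\H^d$ with the same centre and radius $R+1$, so it lies inside that sphere. Hence, for each compact $L\subset D$, the sets $\delta_{1/t_n}(f^n(L))$ eventually lie in a fixed compact subset of $\H^d$. It follows that
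$$k(f^n(q),f^n(q'))-k_D(f^n(q),f^n(q'))\to0$$
locally uniformly. Let $\Phi$ be the restriction to $D\cap\H^d$ of the automorphism $(z,w)\mapsto(-1/z,w/z)$ of $\H^d$. Then (i) of Lemma \ref{lem:key} holds. So does (ii), because $\rho(\Phi(f^n(q)))$ is comparable to $1/t_n$. Since $\Phi$ changes the slope $(\theta,r)$ into $(\pi-\theta,r)$, both conclusions follow from the two limits of that lemma, as before.
\end{proof}

\section{Parabolic functions}\label{sec:par}
In one variable, connectedness of the set of slopes follows from Pommerenke's relation $z_{n+1}/z_n\to1$; see \cite[Theorem 2.5]{CCR}. We need a substitute that controls both coordinates of the slope. Tangential slopes are handled by the following observation:

\begin{lemma}\label{lem:tang}
Let $p_n=(z_n,w_n)$ and $q_n=(z_n',w_n')$ lie in $\overline{\H^d}\setminus\{0\}$. If $\rho(q_n,p_n)=o(|z_n|)$, then $\slp(q_n)-\slp(p_n)\to0$. This is the case if $k(p_n,q_n)$ is bounded and $\slp(p_n)$ tends to a point of $\Gamma$.
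\end{lemma}
\begin{proof}
After dilating, $|z_n|=1$. By \eqref{eq:k}, $\rho(p_n)\to0$ and $w_n'-w_n\to0$. Then
$$z_n'-z_n=2i\big(\rho(q_n,p_n)-\rho(p_n)+\langle w_n'-w_n,w_n\rangle\big)\to0.$$
Under the last hypothesis, $|\rho(q_n,p_n)|\le C\rho(p_n)=o(|z_n|)$ by \eqref{eq:k} and \eqref{eq:Harnack}.
\end{proof}

\begin{theorem}\label{thm:par}
Let $f\colon\H^d\to\H^d$ be parabolic. Then $\Slope[f,p]$ is compact and connected for every $p$. If $f$ is of positive hyperbolic step, this set is a closed subarc of $\Gamma$ which does not depend on $p$.
\end{theorem}
\begin{proof}
Write $p_n=f^n(p)=(z_n,w_n)$ and $h_m=\lim_nk(p_n,p_{n+m})$.

\textit{Step 1.} If $\slp(p_{n_j})\to s\notin\Gamma$, then $\{h_m\}$ is bounded and $\slp(p_{n_j+1})\to s$ along a subsequence.

Put $t_j=|z_{n_j}|$. We may assume that $\delta_{1/t_j}(p_{n_j})\to a_0\in\H^d$. The maps $\delta_{1/t_j}\circ f\circ\delta_{t_j}$ move these points a bounded distance, so a subsequence converges to a holomorphic map $F\colon\H^d\to\H^d$. By \eqref{eq:Julia}, $F_1(\zeta,0)=\zeta$ and $\rho\circ F\ge\rho$. Hence $F$ fixes every point $(\zeta,0)$, and the orbit $a_m=F^m(a_0)$ is relatively compact in $\H^d$. Moreover, $k(a_l,a_{l+m})=h_m$ for all $l$. Therefore $\{h_m\}$ is bounded and $\inf_{m\ge1}h_m=0$. For $e=(\zeta,0)$ and $m\ge1$,
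$$k(a_0,e)-h_m\le k(a_m,e)\le k(a_1,e)\le k(a_0,e),$$
so $k(a_1,e)=k(a_0,e)$. Denoting by $z(a)$ the first coordinate of $a$, this reads
$$\frac{|z(a_1)-\overline\zeta|^2}{\rho(a_1)}=\frac{|z(a_0)-\overline\zeta|^2}{\rho(a_0)},\qquad\zeta\in\H.$$
It follows that $\rho(a_1)=\rho(a_0)$ and $z(a_1)=z(a_0)$. Thus $\slp(a_1)=\slp(a_0)=s$.

\textit{Step 2.} Conclusion.

Step 1 and Lemma \ref{lem:tang} give $\slp(p_{n+1})-\slp(p_n)\to0$. The compact set $\Slope[f,p]$ is then connected, since otherwise the sequence would cross a gap between two parts of it infinitely often and would have a limit point in the gap.

Suppose that $\Slope[f,p]\not\subset\Gamma$. With the notation of Theorem \ref{thm:model}, $h_m=k(\ell(p),\psi^m(\ell(p)))$ is bounded, so $\psi$ has a fixed point by Theorem \ref{thm:DW}. This point lies in some $\psi^{-n}(\ell(\H^d))$, hence it equals $\ell(q)$ for some $q$. The orbit of $q$ has zero step. So a positive hyperbolic step forces $\Slope[f,p]\subset\Gamma$, and independence of $p$ follows from Lemma \ref{lem:tang}.
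\end{proof}

\begin{example}
For zero hyperbolic step the set of slopes may depend on the initial point, in contrast with \cite[Theorem 2.5]{CCR}. The function $f(z,w)=(z+i,w\sqrt{1+i/z})$ maps $\H^d$ into itself and preserves $w/\sqrt z$; compare \cite{ABG}. Since $\delta_{1/n}(f^n(z,w))$ converges in $\H^d$, every orbit has zero step, and $\Slope[f,(z,w)]=\{(\pi/2,|w|^2/|z|)\}$.
\end{example}

\section{Examples of zero hyperbolic step}\label{sec:zero}
Our examples are time-one maps of holomorphic vector fields $X=(X_1,X_2)$. The derivative of $\rho$ along the trajectories of $X$ is
$$X\rho=\Im X_1-2\Re\langle X_2,w\rangle.$$

\begin{lemma}\label{lem:gen}
Let $X$ be holomorphic on $\H^d$. Suppose that $|X_1|\le C(1+|z|)^{3/5}$ and that $X\rho/\rho$ is bounded below on bounded sets. Then $X$ generates a continuous semigroup $\{\phi_t\}$ of holomorphic self-maps of $\H^d$. If some trajectory tends to $\infty$, then $\phi_1$ is parabolic with Denjoy-Wolff point $\infty$.
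\end{lemma}
\begin{proof}
On a bounded time interval, $|z|$ stays bounded, hence so does $|w|$, and then $\rho$ stays away from $0$. So trajectories exist for all $t\ge0$. If one tends to $\infty$, then $\phi_1$ has no fixed point. The first coordinate of $\phi_1(iy,0)$ is $iy+O(y^{3/5})$, so $\lambda=1$.
\end{proof}

As in \cite[Section 4]{CCR}, different behaviours will be placed at widely separated scales. We pass from one to the next as follows. Let $c$ be a continuous path, defined on $[0,+\infty)$, in a finite-dimensional complex normed space. Let $\epsilon\colon[0,+\infty)\to(0,1]$ be continuous and tend to $0$. Choose $0=\xi_0<\xi_1<\cdots$, tending to $+\infty$ and including all positive integers, so that the oscillation of $c$ on $[\xi_j,\xi_{j+1}]$ is at most $\min\{\epsilon_j,\epsilon_{j+1}\}$, where $\epsilon_j=\epsilon(\xi_j)$. Put $c_j=c(\xi_j)$. Next, choose $0=s_1<s_2<\cdots$ so that the intervals $I_j=[s_j,s_{j+1}]$ satisfy
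\begin{equation}\label{eq:gaps}
e^{-|I_j|/10}\le\tfrac14\min\{\epsilon_{j-1},\epsilon_{j+1}\},\qquad j\ge1.
\end{equation}
Let $I_0=(-\infty,0]$, and define
$$A(s)=c_0+\sum_{l\ge1}(c_l-c_{l-1})\Psi(s-s_l),\qquad\Psi(s)=\frac1{1+e^{-s/10}}.$$
We say that $A$ \emph{follows $c$ with tolerance $\epsilon$}. The lengths $|I_j|$ may be enlarged at will.

\begin{lemma}\label{lem:slow}
The function $A$ is holomorphic for $|\Im s|<10$. There, $A(s)-c_0=O(e^{\Re s/10})$ as $\Re s\to-\infty$, and
\begin{equation}\label{eq:slow}
\|A(s)-c_j\|\le3\epsilon_j\,e^{\dist(\Re s,I_j)/10},\qquad j\ge0.
\end{equation}
If $A^*$ is the step function equal to $c_j$ on $I_j$, then $\|\int_{-\infty}^s(A-A^*)\|\le30\epsilon_j$ for $s\in I_j$.
\end{lemma}
\begin{proof}
In the strip, $\Re e^{-s/10}>0$. So $|\Psi(s)|\le\min\{1,e^{\Re s/10}\}$ and $|1-\Psi(s)|\le\min\{1,e^{-\Re s/10}\}$, which gives the first two claims. By \eqref{eq:gaps},
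$$\sum_{1\le l<j}e^{(s_l-s_j)/10}+\sum_{l>j+1}e^{(s_{j+1}-s_l)/10}\le\epsilon_j.$$
Now write
$$A(s)-c_j=\sum_{1\le l\le j}(c_l-c_{l-1})(\Psi(s-s_l)-1)+\sum_{l>j}(c_l-c_{l-1})\Psi(s-s_l).$$
The terms $l=j$ and $l=j+1$ have norm at most $\epsilon_j$ each, and the previous inequality bounds the rest. This proves \eqref{eq:slow}. The last claim follows in the same way from $|\int_{-\infty}^s\Psi-\max\{s,0\}|\le10e^{-|s|/10}$ for real $s$.
\end{proof}

In this section we can prescribe the direction of $w$ as well as its size. Put $\zeta=\sqrt z$ and $u=w/\zeta$, and define
$$\dir(z,w)=(\arg\zeta,u)\in\Sigma=\{(\vartheta,b)\in[0,\pi/2]\times\C^{d-1}:|b|^2\le\sin2\vartheta\}.$$
The set $\Sigma$ is a convex body, and $\slp(z,w)=(2\arg\zeta,|u|^2)$.

\begin{theorem}\label{thm:zero}
Let $K'\subset\Sigma$ be non-empty, compact and connected. There is a semigroup $\{\phi_t\}$ on $\H^d$ such that $f=\phi_1$ is parabolic of zero hyperbolic step and, for every $p$, the set of limit points of $\dir(f^n(p))$ is $K'$.
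\end{theorem}
\begin{proof}
\textit{Step 1.} A vector field for each direction.

Let $\mathcal V$ be the space of fields $Y=(\zeta P(u),Q(u))$ with $P,Q$ complex affine, normed by $\sup_{|u|\le1}(|P|+|Q|)$. Note that $|Y\rho|\le2|\zeta|\,\|Y\|$. For $a=(\vartheta,b)\in\Sigma$, let
$$X_a=\left(\zeta\big(2e^{i\vartheta}+ie^{-i\vartheta}\langle u-b,b\rangle\big),\ \tfrac12e^{i\vartheta}(u+b)\right)\in\mathcal V.$$
With $\eta=\arg\zeta-\vartheta$, and using $|u|^2\le\sin(2\vartheta+2\eta)$, we find
\begin{align*}
X_a\rho/|\zeta|&=2\sin(2\vartheta+\eta)-(|b|^2+|u|^2)\cos\eta\\
&\ge2\sin(2\vartheta+\eta)\sin^2\eta+(\sin2\vartheta-|b|^2)\cos\eta\ \ge\ \nu(a),
\end{align*}
where $\nu(a)=(\sin2\vartheta-|b|^2)\min\{\cos\vartheta,\sin\vartheta\}$. The function $\nu$ is at most $1$, and it is positive in the interior of $\Sigma$.

\textit{Step 2.} The semigroup.

There is a continuous path $a(\xi)$ in the interior of $\Sigma$ whose limit set is $K'$. Indeed, for each $n$ take a finite $1/n$-dense chain in $K'$, with steps at most $1/n$, which starts and ends at a fixed point of $K'$. Concatenate the corresponding polygons, and push the result into the interior by homotheties with ratio tending to $1$.

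Let $A$ follow the path $X_{a(\xi)}$ with tolerance $\epsilon^*\nu(a(\xi))/(1+\xi)$, where $\epsilon^*\le1/12$ is a small absolute constant. We take the subdivision so fine that the oscillation of $a$ on $[\xi_j,\xi_{j+1}]$ is also at most $\epsilon_j$. Put $a_j=a(\xi_j)$, and enlarge the intervals so that $\nu(a_j)\ge e^{-s_j/2}$ for $j\ge2$. Let $X(z,w)$ be the value at $(z,w)$ of the field $A(\log\zeta)$. Then $X$ is holomorphic and, by \eqref{eq:slow},
\begin{equation}\label{eq:Xbounds}
|X_1|\le C|\zeta|,\qquad|X_2|\le C,\qquad X\rho\ge\tfrac12\nu(a_j)|\zeta|\quad\text{if }\log|\zeta|\in I_j.
\end{equation}
So $X$ generates a semigroup, by Lemma \ref{lem:gen}.

\textit{Step 3.} An open set of trajectories follows the points $a_j$.

Consider a trajectory while $\log|\zeta|\in I_j$. Write $a_j=(\vartheta,b)$ and
$$\eta=\arg\zeta-\vartheta,\qquad v=u-b,\qquad h=\tfrac i2e^{-2i\vartheta}\langle v,b\rangle,\qquad E=(\eta^2+|v|^2)^{1/2}.$$
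Let a prime denote the derivative with respect to the new time $\int dt/|\zeta|$. Then
$$(\log\zeta)'=e^{-i\eta}(1+h)+O(\epsilon_j),\qquad v'=-e^{-i\eta}(v/2+hu)+O(\epsilon_j).$$
All constants in this step are absolute. Since $|h|\le|v|/2$ and $\Re\langle hb,v\rangle=\frac12\sin2\vartheta\,|\langle v,b\rangle|^2\ge0$, we obtain
$$\tfrac12(E^2)'\le-\eta^2+\tfrac12|\eta||v|-\tfrac12|v|^2+C(E^3+\epsilon_jE)\le-\tfrac14E^2+C(E^3+\epsilon_jE).$$
Hence there is $r_0>0$ such that, for small $\epsilon^*$ and as long as $E\le r_0$,
$$(E^2)'\le-\tfrac14E^2+C\epsilon_j^2,\qquad\tfrac12\le(\log|\zeta|)'=\frac{d|\zeta|}{dt}\le2.$$
Let $E_j$ be the value of $E$ on entering $I_j$. Then $E\le E_j+C_1\epsilon_j$ while the trajectory crosses $I_j$. For $j\ge1$ we have $|I_j|\ge20$, so the crossing takes at least $10$ units of the new time. Replacing $a_j$ by $a_{j+1}$ changes $E$ by at most $\epsilon_j$. Therefore
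$$E_{j+1}\le E_j/2+(C_1+1)\epsilon_j,\qquad j\ge1.$$
Take $(C_1+1)\epsilon^*\le r_0/4$, and let $\Omega$ be the non-empty open set where $|\zeta|<1$ and $|\dir(z,w)-a_0|<r_0/4$. For a trajectory starting in $\Omega$, induction gives $E_j\le r_0/2$ for all $j$, and $E<r_0$ at all times. Thus $|\zeta|\asymp t$ for large $t$, and $E\to0$. In particular, $f=\phi_1$ is parabolic. Every $I_j$ with $j$ large is visited at an integer time, so the limit set of $\dir(f^n(p))$ is $K'$ for $p\in\Omega$.

\textit{Step 4.} Arbitrary initial points.

Fix $p\in\Omega$, and let $\zeta_n,u_n$ be the coordinates of $f^n$. By \eqref{eq:Harnack}, the holomorphic maps
$$q\mapsto\big(\log\zeta_n(q)-\log\zeta_n(p),\ u_n(q)-u_n(p)\big)$$
are locally uniformly bounded. Since $|I_j|\to\infty$, the numbers $\log|\zeta_n(q)|$ and $\log|\zeta_n(p)|$ eventually lie in the same or in adjacent intervals. By Step 3, every limit map therefore has real first component and zero second component on $\Omega$. It vanishes at $p$, so it vanishes identically. Hence $\dir(f^n(q))-\dir(f^n(p))\to0$ for all $q$.

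Finally, \eqref{eq:Xbounds} gives $X\rho\ge\frac12|\zeta|^{1/2}$ for large $|\zeta|$. So $p_n=f^n(p)$ satisfies $\rho(p_n)\ge n^{3/2}/C$, and by \eqref{eq:Harnack} this holds for every initial point $p$. Again by \eqref{eq:Xbounds}, both $\rho(p_{n+1},p_n)$ and $\rho(p_{n+1})$ equal $\rho(p_n)+O(n)$. Then \eqref{eq:k} gives $k(p_n,p_{n+1})\to0$.
\end{proof}

Let $e_1$ be the first basis vector of $\C^{d-1}$. Taking $K'=\{(\theta/2,\sqrt r\,e_1):(\theta,r)\in K\}$ completes the proof of Theorem \ref{thm:main}(c).

\section{Examples of positive hyperbolic step}\label{sec:pos}
To keep the step positive, we construct fields that are exactly tangent to $\partial\H^d$ along a curve transverse to the complex tangent spaces. All orbits will follow this curve.

A \emph{profile} is a triple $(T,\chi,V)$ of functions, holomorphic for $|\Im s|<8$ and real on $\R$, such that $V\ge1$ on $\R$ and
\begin{equation}\label{eq:profile}
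V\Lambda'=(V-2\cos\chi)\Lambda,\qquad\text{where }\Lambda=V(T'+2T+2\chi').
\end{equation}
To a profile we attach the functions
\begin{gather*}
Z=e^{2s}(T+i),\qquad W=e^{s+i\chi},\\
G=Ve^{-s}Z'-2iW,\qquad M=e^{-s}\big(V(1+i\chi')-e^{-i\chi}\big),\qquad B=\Im G-2\Im Z\,\Re M.
\end{gather*}
For real $s$, the curve $\gamma=(Z,We_1)$ lies in $\partial\H^d$ and has slope $(\theta,\sin\theta)$ with $\cot\theta=T(s)$. We run it with the time $t$ given by $\dot s=Ve^{-s}$, $s(0)=0$. Then
\begin{equation}\label{eq:curve}
\dot Z=G+2iW,\qquad\dot W=MW+1.
\end{equation}
Transversality is measured by $\mu=\Re\dot Z+2\Im(\overline W\dot W)=e^s\Lambda$, and \eqref{eq:profile} says that
\begin{equation}\label{eq:mu}
\dot\mu=2\mu\Re M.
\end{equation}

\begin{lemma}\label{lem:contact}
For every profile, $B$ and its gradient vanish on $\R$.
\end{lemma}
\begin{proof}
Write $Z=x+iy$. On $\R$ we have $y=|W|^2$, so $\dot y=2y\Re M+2\Re W$. Also $\dot y=\Im G+2\Re W$ by \eqref{eq:curve}, and hence $B=0$. Next, the complex derivative $\partial B$ satisfies, on $\R$,
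$$2\dot s\,\partial B=-i\dot G-2y\dot M+2i\dot Z\Re M.$$
The real part is $\dot B=0$. By \eqref{eq:curve}, $\mu=\dot x+2y\Im M-2\Im W=\Re G+2y\Im M-4\Im W$. Therefore
$$\dot\mu-\Re\dot G-2y\Im\dot M=2\dot y\Im M-4\Im(MW)=2(\mu-\dot x)\Re M.$$
So the imaginary part of $2\dot s\,\partial B$ is $2\mu\Re M-\dot\mu$, which vanishes by \eqref{eq:mu}.
\end{proof}

A \emph{model} is a profile $(T,\chi,V)=(\cot\theta,\chi_0+\kappa s,v)$, with real constants and $0<\theta<\pi$, of one of three kinds:
\begin{enumerate}[\hspace{0.5cm}(I)]
\item $\theta=\pi/2$, $\kappa=0$, $\chi_0\in2\pi\Z$ and $v>1$;
\item $\kappa=-\cot\theta$, $\chi_0$ is arbitrary and $v\ge v_0(\theta)$;
\item $\kappa=\chi_0=0$ and $v=2$.
\end{enumerate}
The function $v_0$ is fixed below. Equation \eqref{eq:profile} holds in each case, since $\Lambda=0$ for (I) and (II), and $\Lambda$ is constant for (III). For real $\eta$, substitution gives
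\begin{align*}
\tfrac12B(i\eta)={}&-\frac{v\sin\eta}{\sin\theta}\big(\cos(\theta+2\eta)+\kappa\sin(\theta+2\eta)\big)\\
&+\cos(\eta+\chi_0)\left(e^{\kappa\eta}\,\frac{\sin(\theta+2\eta)}{\sin\theta}-e^{-\kappa\eta}\right).
\end{align*}
For the three kinds this equals, respectively,
$$2(v-1)\sin^2\eta\cos\eta,\qquad\frac{2v\sin^2\eta\cos\eta}{\sin^2\theta}+O(\eta^2),\qquad\frac{2\sin^2\eta\,\sin(\theta+\eta)}{\sin\theta}.$$
The error term is independent of $v$, uniform in $\chi_0$ and locally uniform in $\theta$. So we can fix a continuous function $v_0\ge2$ such that every model satisfies
\begin{equation}\label{eq:modelpos}
B(i\eta)/\eta^2>0,\qquad-\theta/2\le\eta\le(\pi-\theta)/2,
\end{equation}
where the quotient is extended by continuity at $\eta=0$.

Put $\Theta(s)=s+\frac12\log(T(s)+i)$, so that $Z=e^{2\Theta}$. We call $s_0\in\R$ \emph{good} for a profile if, for all $s=s_0+i\eta$ with $|\eta|\le3$,
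$$\Im(T(s)+i)\ge\tfrac12,\qquad|\Theta'(s)-1|\le\tfrac12,$$
and moreover $B(s)\ge0$ whenever $0\le\Im\Theta(s)\le\pi/2$.

\begin{lemma}\label{lem:stable}
Consider a family of models whose parameters lie in a compact set, with $\chi_0$ taken modulo $2\pi$. There is $\epsilon>0$ with the following property. If the translate $(T,\chi,V)(s_0+s)$ of a profile differs from a model of the family by at most $\epsilon$ for $|s|\le5$, then $s_0$ is good.
\end{lemma}
\begin{proof}
Translating a profile multiplies the translated function $B$ by a positive constant, so we may take $s_0=0$. The first two conditions follow from Cauchy's estimates. These also show that $B$ is $C^2$-close to the corresponding function of the model on $|s|\le4$. By Lemma \ref{lem:contact} and Taylor's formula, the two quotients $B(i\eta)/\eta^2$ are uniformly close for $|\eta|\le3$. That of the model is bounded below by a positive constant on a neighbourhood of the interval in \eqref{eq:modelpos}, uniformly over the family. Finally, $\Im\Theta(i\eta)$ is close to $\eta+\theta/2$, so the relevant values of $\eta$ lie in this neighbourhood.
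\end{proof}

\begin{lemma}\label{lem:realize}
Let $(T,\chi,V)$ be a profile for which $\Lambda>0$ on $\R$ and every real point is good. Suppose that, for some $T_0\in\R$ and uniformly for $|\Im s|\le5$,
\begin{align}
(T,\chi,V)&\to(T_0,0,2),&&\Re s\to-\infty,\label{eq:left}\\
|T|+|V|+|\chi'|+|e^{i\chi}|&=O(e^{\Re s/10}),&&\Re s\to+\infty.\label{eq:right}
\end{align}
Then there is a semigroup $\{\phi_t\}$ on $\H^d$ such that $f=\phi_1$ is parabolic of positive hyperbolic step and, for every $q$, the set $\Slope[f,q]$ is the limit set of $\slp(\gamma)$ as $s\to+\infty$.
\end{lemma}
\begin{proof}
By Cauchy's estimates, $T'$ and $\chi''$ also obey the bound \eqref{eq:right} for $|\Im s|\le3$.

\textit{Step 1.} The semigroup.

On the strip $|\Im s|\le3$ we have $|\Theta(s)-\Theta(s')|\ge|s-s'|/2$, so $\Theta$ is injective and proper there. It sends the real line into the strip $\{0\le\Im\le\pi/2\}$, and the two boundary lines outside it. By connectedness, its image contains that strip. So $s(z)=\Theta^{-1}(\frac12\log z)$ is holomorphic on $\H$, with $Z(s(z))=z$ and $|z|\ge e^{2\Re s(z)}/2$. We regard $G$, $M$ and $B$ as functions of $z\in\H$. Then $B\ge0$. On $\H\times\C^{d-1}$, define
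$$X(z,w)=\big(G+2i\langle w,e_1\rangle,\ Mw+e_1\big).$$
By \eqref{eq:curve}, $\gamma$ is a trajectory of $X$, and direct computation gives
\begin{equation}\label{eq:Xrho}
X\rho=B+2\rho\Re M.
\end{equation}

From \eqref{eq:left} and \eqref{eq:right}, $|G|\le C(1+e^{6\Re s/5})$. Hence $|X_1|\le C(1+|z|)^{3/5}$ on $\H^d$. When $\Re s(z)$ is very negative, $M=e^{-s}(1+o(1))$, and $\Im s=\frac12(\arg z-\arg(T+i))$ lies in a compact subinterval of $(-\pi/2,\pi/2)$. So $\Re M>0$ there. It follows that $\Re M$ is bounded below on bounded subsets of $\H$. By Lemma \ref{lem:gen}, $X$ generates a semigroup.

\textit{Step 2.} Every orbit follows $\gamma$.

Denote by $\gamma_t$ the point of the curve at time $t$. It is defined for all $t\ge0$, and $s(t)\to+\infty$. Let $p=\gamma_0+(i\epsilon,0)$. On a bounded time interval, $\phi_t(p)=\gamma_t+O(\epsilon)$, so $B=O(\epsilon^2)$ along this trajectory by Lemma \ref{lem:contact}. By \eqref{eq:Xrho} and \eqref{eq:mu}, $\rho(\phi_t(p))/\rho(p)\to\mu(t)/\mu(0)$ as $\epsilon\to0$.

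Fix $q\in\H^d$ and put $q_t=\phi_t(q)$. Letting $\epsilon\to0$ in $k(q_t,\phi_t(p))\le k(q,p)$ and using \eqref{eq:k}, we get $|\rho(q_t,\gamma_t)|^2\le C\mu(t)\rho(q_t)$, with $C$ independent of $t$. Since $\rho(q_t)\le2|\rho(q_t,\gamma_t)|$,
\begin{equation}\label{eq:follow}
\rho(q_t)+|\rho(q_t,\gamma_t)|\le C\mu(t).
\end{equation}
Now $\mu=O(e^{6s/5})=o(|Z|)$. By Lemma \ref{lem:tang} and its proof, $q_t\to\infty$ and $\slp(q_t)-\slp(\gamma_t)\to0$. So $f$ is parabolic. As $\dot T\to0$, restricting to integer times does not change the limit set of $\slp(\gamma_t)$.

\textit{Step 3.} The step is positive.

Suppose that the orbit of $q$ has zero step, and fix a positive integer $N$. For $p,o,p'\in\overline{\H^d}$, with second coordinates $w,w_o,w'$, we have
$$\rho(p,p')=\rho(p,o)+\rho(o,p')-\rho(o)-\langle w-w_o,w'-w_o\rangle.$$
With \eqref{eq:k}, this gives $|\rho(p,p')|\le2|\rho(p,o)|+2|\rho(o,p')|$. Since $\dot\mu/\mu=2\Re M\to0$, we have $\mu(t)/\mu(n)\to1$ uniformly for $t\in[n,n+N]$. Also $k(q_n,q_{n+N})\to0$. So \eqref{eq:k} and \eqref{eq:follow} yield
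\begin{equation}\label{eq:upper}
|\rho(\gamma_n,\gamma_{n+N})|\le C_2\,\mu(n)\quad\text{for large }n,
\end{equation}
with $C_2$ independent of $N$.

Let $L$ be the length of the plane curve $W_t$, $n\le t\le n+N$. The argument of $\dot W$ is $\chi+\arctan\chi'$, and its time derivative tends to $0$. Hence, for large $n$,
$$L^2\le2|W_{n+N}-W_n|^2=4\Re\rho(\gamma_n,\gamma_{n+N}).$$
On the other hand,
$$\frac d{dt}\,2\Im\rho(\gamma_n,\gamma_t)=\mu(t)-2\Im\big(\overline{(W_t-W_n)}\,\dot W_t\big).$$
Integrating, we get
$$\int_n^{n+N}\mu(t)\,dt\le2|\rho(\gamma_n,\gamma_{n+N})|+L^2\le6|\rho(\gamma_n,\gamma_{n+N})|.$$
Together with \eqref{eq:upper}, this gives $N\le6C_2$ for every $N$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:pos}
Let $d\ge2$ and $0\le a\le b\le\pi$. There is a semigroup $\{\phi_t\}$ on $\H^d$ such that $f=\phi_1$ is parabolic of positive hyperbolic step and
$$\Slope[f,p]=\{(\theta,\sin\theta):a\le\theta\le b\},\qquad p\in\H^d.$$
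\end{theorem}
\begin{proof}
We construct a profile as in Lemma \ref{lem:realize} for which $\operatorname{arccot}T(s)\in(0,\pi)$ has limit set $[a,b]$ as $s\to+\infty$.

\textit{Case 1.} $\pi/2\notin[a,b]$.

Conjugation by $(z,w)\mapsto(-\overline z,\overline w)$ replaces $\theta$ by $\pi-\theta$, so we may assume $b<\pi/2$. Take a path $\theta(\xi)$ in $(0,\pi/2)$ with limit set $[a,b]$, let $A$ follow $c(\xi)=\cot\theta(\xi)>0$, and put
$$T=A-A',\qquad\chi=0,\qquad V=\frac{4A+2A'}{2A-A'-A''}.$$
Then $\Lambda=4A+2A'$, and \eqref{eq:profile} holds. Let $s_0\in I_j$. By \eqref{eq:slow} and Cauchy's estimates, $A-c_j$, $A'$ and $A''$ are $O(\epsilon_j)$ for $|\Re s-s_0|\le5$, $|\Im s|<8$, with absolute constants. So, for a small enough tolerance function, this is a profile with $\Lambda>0$ on $\R$, and its translate by $s_0$ is as close as we wish to the model (III) with $\theta=\theta(\xi_j)$. A bounded range of $\xi$ gives a compact family of models. By Lemma \ref{lem:stable}, we can thus choose the tolerance so that all real points are good. Condition \eqref{eq:left} follows from Lemma \ref{lem:slow}, and \eqref{eq:right} holds if the intervals $I_j$ are long enough. Since $T=c_j+O(\epsilon_j)$ on $I_j$, the limit set is $[a,b]$.

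\textit{Case 2.} $\pi/2\in[a,b]$.

Here the angle is moved by the spiral models (II). Along them $\Lambda$ grows, and we compensate for this by long rests at the model (I) with $v=3/2$, where $\Lambda$ decays.

Define a path $c(\xi)=(\kappa(\xi),v(\xi))$ as follows. On $[0,1]$ it goes linearly from $(0,2)$ to $(0,3/2)$. On $[n,n+1]$, $n\ge1$, it makes a loop in three parts. First, $v$ increases to a large value while $\kappa=0$. Then $v$ stays fixed and $\kappa=-\cot\theta$, where $\theta$ starts at $\pi/2$, sweeps $[a,b]\cap[1/n,\pi-1/n]$ and returns to $\pi/2$. Finally, $v$ decreases to $3/2$. The large value is chosen so that $v\ge\max\{v_0(\theta),e^{5|\kappa|}\}$ during the sweep. To each $\xi$ we attach the model (I) if $\kappa=0$, and the models (II), for all $\chi_0$, if $\xi$ belongs to a sweep. A bounded range of $\xi$ again gives a compact family.

Let $A=(A_1,A_2)$ follow $c$ with a small tolerance, and write $c_j=(\kappa_j,v_j)$. We require that $\kappa_j|I_j|\in2\pi\Z$ for $j\ge1$. For a constant $\Lambda_0>0$, define
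\begin{gather*}
\chi(s)=\int_{-\infty}^sA_1,\qquad V=A_2,\qquad\Lambda(s)=\Lambda_0\exp\int_{-\infty}^s\left(1-\frac{2\cos\chi}V\right),\\
T(s)=\int_0^{+\infty}e^{-2x}\left(\frac\Lambda V-2\chi'\right)(s-x)\,dx.
\end{gather*}
By Lemma \ref{lem:slow}, the integrals converge and \eqref{eq:left} holds with $T_0=\Lambda_0/4$. Since $T'+2T=\Lambda/V-2\chi'$, we have a profile, and $\Lambda>0$ on $\R$.

In the following estimates $s_0\in I_j$, $|s|\le5$, and the constants are absolute. By \eqref{eq:slow},
\begin{equation}\label{eq:close1}
|\chi(s_0+s)-\chi(s_0)-\kappa_js|+|V(s_0+s)-v_j|\le C\epsilon_j.
\end{equation}
By the last part of Lemma \ref{lem:slow} and the condition on $\kappa_l|I_l|$,
\begin{equation}\label{eq:close2}
\dist(\chi(s_0),2\pi\Z)\le30\epsilon_j\quad\text{if }\kappa_j=0.
\end{equation}
The function $\Lambda'/\Lambda=1-2\cos\chi/V$ is bounded by an absolute constant for $|\Im s|\le5$, because $v_l\ge e^{5|\kappa_l|}$ for all $l$. On $\R$ it takes values in $[-1/2,3]$, because $V\ge4/3$ there. Hence $|\Lambda(s_0+s-x)|\le Ce^{x/2}\Lambda(s_0)$ for $x\ge0$. Also $|\chi'(s_0+s-x)-\kappa_j|\le C\epsilon_je^{x/10}$ by \eqref{eq:slow}. Therefore
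\begin{equation}\label{eq:close3}
|T(s_0+s)+\kappa_j|\le C(\epsilon_j+\Lambda(s_0)).
\end{equation}
By \eqref{eq:close1}--\eqref{eq:close3} and Lemma \ref{lem:stable}, we can fix the tolerance, before choosing the lengths $|I_j|$, so that every real point is good provided that
\begin{equation}\label{eq:small}
\Lambda\le\epsilon_j\quad\text{on }I_j,\qquad j\ge0.
\end{equation}
Under \eqref{eq:small}, the limit set of $\operatorname{arccot}T$ is $[a,b]$, and \eqref{eq:right} holds once the lengths $|I_j|$ exceed suitable lower bounds.

It remains to arrange \eqref{eq:small}. Call $j$ a rest index if $\xi_j$ is a positive integer, so that $c_j=(0,3/2)$. For such $j$, \eqref{eq:close1} and \eqref{eq:close2} give $\Lambda'/\Lambda\le-1/4$ on $I_j$. First fix $|I_l|$ for all other indices $l\ge1$, subject to the conditions above. Then, for consecutive rest indices $j<j'$, take $|I_j|$ so large that, in addition,
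$$\exp\Big(-\tfrac14|I_j|+3\sum_{j<l<j'}|I_l|\Big)\le\min_{j\le l\le j'}\epsilon_l.$$
This is compatible with the condition on $\kappa_j|I_j|$, since $\kappa_j=0$. If $\Lambda(s_j)\le\epsilon_j$, it follows that $\Lambda\le\epsilon_l$ on $I_l$ for $j\le l<j'$, and that $\Lambda(s_{j'})\le\epsilon_{j'}$. Finally, take $\Lambda_0$ so small that \eqref{eq:small} holds up to and including the first rest index. By induction it holds for all $j$.
\end{proof}

Theorems \ref{thm:par} and \ref{thm:pos} give Theorem \ref{thm:main}(b), and the proof of Theorem \ref{thm:main} is complete.

\begin{remark}
In both constructions the slope has the same limit set along real times as along integer times. So Theorems \ref{thm:zero} and \ref{thm:pos} also provide counterparts in the ball of the semigroups of \cite{Betsakos,CDG,Kelgiannis}. Those semigroups are obtained from planar Koenigs domains and the Riemann Mapping Theorem, and they must be of zero hyperbolic step for the slope to oscillate. In the ball, the tangential slopes $(0,0)$ and $(\pi,0)$ are joined by the arc $\Gamma$, and Theorem \ref{thm:pos} shows that an orbit of positive step can travel along it forever.
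\end{remark}

\end{document}
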